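\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\TT{{\mathbb T}}
\def\P{{\mathcal P}}
\def\M{{\mathcal M}}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\sC{{\mathsf C}}
\def\sK{{\mathsf K}}
\def\sL{{\mathsf L}}
\def\sV{{\mathsf V}}
\def\one{{\mathbf 1}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\Rh{{\widehat{\R}^d}}

\begin{document}

\title[Historical superposition]{Historical superposition for stochastic Fokker--Planck equations with multiplicative, branching and resampling noise}
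\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superposition principle of Lacker, Shkolnikov and Zhang lifts a solution of a stochastic Fokker--Planck equation with transport noise to the space of trajectories. We prove that a lift still exists when the equation also contains multiplicative, branching and resampling noise, and a growth rate that is bounded above. Every nonnegative solution is then the marginal flow of a historical process, that is, of a process of measures on path space which solves the same equation. The coefficients are random, merely measurable and possibly degenerate, and integrability is only required almost surely. We also show that a probability-valued solution with an arbitrary martingale noise is the filter of a solution to the associated stochastic differential equation. Both results rest on a convexity condition that is necessary and sufficient for superposition.
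\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about measure-valued solutions of the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
\d\la\mu_t,\varphi\ra=\la\mu_t,(L_t+c_t)\varphi\ra\d t+\la\mu_t,\gamma_t^\top\nabla\varphi+h_t\varphi\ra\cdot\d B_t+\d R^\varphi_t,\quad t\in[0,T],\ \varphi\in\D,
\end{equation}
where $\D=\R+C_c^\infty(\R^d)$ and $L_t\varphi=b_t\cdot\nabla\varphi+\frac12a_t:\nabla^2\varphi$. The filtered probability space $(\Omega,\GG=(\G_t)_{t\in[0,T]},\PP)$ satisfies the usual conditions and is otherwise arbitrary. The $\GG$-Brownian motion $B$ has finitely many components (possibly none) or countably many. In the latter case $h$ and the rows of $\gamma$ take values in $\ell^2$. Each $R^\varphi$ is a local martingale, null at zero, with $[R^\varphi,B]=0$.

The coefficients are \emph{fields}, by which we mean functions of $(t,\omega,x)$ that are measurable for the product of the progressive and the Borel $\sigma$-algebras. A field $g$ is \emph{$\mu$-integrable} if $\int_0^T\la\mu_t,|g_t|\ra\d t<\infty$ a.s. We always assume that $a-\gamma\gamma^\top$ is symmetric and positive semidefinite, with square root $\sigma$, and that
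\begin{equation}\label{loc}
(|a|+|b|)\one_{\{|x|\le\rho\}}\ \text{ is $\mu$-integrable for every }\rho>0 .
\end{equation}
To exclude explosion we use the condition
\begin{equation}\label{growth}
\frac{|a|+|b\cdot x|}{1+|x|^2}\ \text{ is $\mu$-integrable.}
\end{equation}
We write $\M(E)$ and $\P(E)$ for the finite nonnegative measures and the probability measures on a Polish space $E$, with the weak topology.

Lacker, Shkolnikov and Zhang \cite[Theorem 1.3]{LSZ} treat the case $c=0$, $h=0$, $R=0$, in which the noise only transports mass. They assume that $\E\int_0^T\la\mu_t,|a_t|^p+|b_t|^p\ra\d t<\infty$ for some $p>1$ and that $\G_T$ is countably generated. They show that every continuous $\P(\R^d)$-valued solution has the form $\mu_t=\L(X_t\,|\,\G_t)$, where $X$ solves a stochastic differential equation (SDE) with common noise $B$. Our aim is to remove the restriction to transport noise.

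\begin{remark}\label{freeze}
Since the coefficients are random, they may depend on $\mu$ in any measurable, non-anticipative way. Nonlinear equations of McKean--Vlasov type and density-dependent equations are thus special cases of \eqref{SPDE}.
\end{remark}

\subsection{Superposition from SPDE to historical SPDE}

In the setting of \cite{LSZ}, the measures $H_t=\L(X_{\cdot\wedge t}\,|\,\G_t)$ on $\sC:=C([0,T];\R^d)$ solve \eqref{SPDE} with path-dependent test functions. In this form the superposition principle makes sense for populations in which mass is also created, destroyed and resampled. For these,
\begin{equation}\label{bracket}
\begin{gathered}
\d[R^\varphi]_t=\Gamma_t(\mu_t,\varphi)\d t,\\
\Gamma_t(\mu,\varphi):=\la\mu,\lambda_t\varphi^2\ra+\frac12\iint\kappa_t(x,x')\big(\varphi(x)-\varphi(x')\big)^2\mu(\mathrm dx)\mu(\mathrm dx').
\end{gathered}
\end{equation}
The field $\lambda\ge0$ is a branching rate, as in a Dawson--Watanabe superprocess. The symmetric field $\kappa\ge0$ on $\R^d\times\R^d$ is a resampling rate, as in a Fleming--Viot process. The term with $h$ is the multiplicative noise of a Zakai equation or a random environment.

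Let $\C$ be the linear span of the functions $F(y)=\varphi_1(y_{t_1})\cdots\varphi_k(y_{t_k})$ on $\sC$, with $\varphi_l\in\D$. Let $\nabla_tF(y)$ and $\nabla_t^2F(y)$ be the gradient and the Hessian at $z=0$ of $z\mapsto F(y+z\one_{(t,T]})$, and put $L_tF=b_t\cdot\nabla_tF+\frac12a_t:\nabla_t^2F$. Here and in $\Gamma_t(H_t,F)$ the paths $y$ will be constant on $[t,T]$, and all coefficients are evaluated at the current position $y_t=y_T$. The following is our main result.

\begin{theorem}\label{main}
Let $\mu$ be a continuous adapted $\M(\R^d)$-valued process satisfying \eqref{SPDE}--\eqref{bracket}. Assume that
\begin{equation}\label{int}
|c|+|h|^2+\lambda\ \text{ is $\mu$-integrable},\qquad\kappa\ \text{ is $\mu^{\otimes2}$-integrable},
\end{equation}
and that there is a progressive process $\bar c\ge0$ with
\begin{equation}\label{cbar}
c_t(x)\le\bar c_t,\qquad\int_0^T\bar c_t\d t<\infty\ \text{ a.s.}
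\end{equation}
Then $(\Omega,\GG,\PP)$ has an extension $(\widetilde\Omega,\FF,\QQ)$ in which every $\GG$-martingale is an $\FF$-martingale, and which carries a continuous $\FF$-adapted $\M(\sC)$-valued process $H$ such that:
\begin{enumerate}[(1)]
\item Almost surely, for every $t$, the measure $H_t$ is carried by paths that are constant on $[t,T]$, and its image under $y\mapsto y_T$ is $\mu_t$.
\item For every $F\in\C$,
\begin{equation}\label{HSPDE}
\d\la H_t,F\ra=\la H_t,(L_t+c_t)F\ra\d t+\la H_t,\gamma_t^\top\nabla_tF+h_tF\ra\cdot\d B_t+\d R^F_t,
\end{equation}
where $R^F$ is a continuous $\FF$-local martingale with $[R^F,B]=0$ and $\d[R^F]_t=\Gamma_t(H_t,F)\d t$.
\end{enumerate}
\end{theorem}

Thus every solution has a genealogy, and the genealogy is subject to the same noise mechanisms as the solution. No regularity, ellipticity or uniqueness is assumed.

Superposition for deterministic Fokker--Planck equations is due to Figalli \cite{Fi} and Trevisan \cite{Tr}. Conditions \eqref{loc} and \eqref{growth} are the almost sure versions of those of Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. Historical processes were introduced by Dawson and Perkins \cite{DP}. Historical martingale problems with interaction are studied in \cite{Pe95}, and their relation to the ordinary martingale problem is discussed in \cite[Section V.5]{Pe02}. The results closest to Theorem \ref{main} on this side are the particle representations of \cite{Ku98,DK,KR,EK}, which provide genealogies for many Markovian population models. We are not aware of an earlier lifting theorem for \eqref{SPDE}, \eqref{bracket} with general random coefficients.

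We borrow from those works the idea of making a sample from $\mu_t$ solve a particle martingale problem. The idea of giving each particle a level, which moves in response to growth and to the environment, is that of Kurtz and Rodrigues \cite{KR}. Without uniqueness, however, one cannot conclude that levels and ancestries are independent. We therefore weight the particles by a function $v$ of the level, and let the parent in an interacting pair be chosen with probability proportional to $v$. With this rule the reproduction events are exactly neutral and have the required variance, however the ancestries are distributed among the levels; see \eqref{magic}.

\begin{remark}
By Remark \ref{freeze}, Theorem \ref{main} applies to interacting models. Under its hypotheses, uniqueness in law for the historical equation therefore implies uniqueness in law for the original one. As a density-dependent example, let $u\ge0$ solve
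\[
\partial_tu=\tfrac12\partial_x^2u+f(u)+g(u)\dot W
\]
on the line, with space-time white noise $\dot W$ and Borel functions $f,g$ such that $f(0)=g(0)=0$ and $f(u)\le Cu$. Take $c=f(u)/u$ and $\lambda=g(u)^2/u$ on $\{u>0\}$. Then $u$ has a historical lift as soon as $u_t(x)\d x$ is continuous in $\M(\R)$ and $\iint(|f(u)|+g(u)^2)\d x\d t<\infty$ a.s.
\end{remark}

\begin{remark}
Conditions \eqref{growth} and \eqref{cbar} are used only to show that the ancestral lines are continuous paths in $\R^d$. The equation itself is lifted without them in Proposition \ref{onK}. Condition \eqref{cbar} cannot be dropped from Theorem \ref{main}. Indeed, let $\mu_t=t^3\delta_{\sin(1/t)}$, $b_t=-t^{-2}\cos(1/t)$ and $c_t=3/t$, with all other coefficients zero. The remaining hypotheses hold. But \eqref{HSPDE} with $F=\varphi(y_s)$ forces $y_s=\sin(1/s)$ for $H_T$-a.e.\ $y$ and each $s>0$, which is impossible for continuous paths.
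\end{remark}

\subsection{Superposition from SPDE to SDE}

If one asks for a single trajectory instead of a genealogy, then \eqref{bracket} is not needed. The martingales $R^\varphi$ can be arbitrary and can have jumps.

\begin{theorem}\label{sde}
Let $c=0$, and let $\mu$ be a c\`adl\`ag adapted $\P(\R^d)$-valued process satisfying \eqref{SPDE}--\eqref{growth} and $\int_0^T\la\mu_t,|h_t|\ra^2\d t<\infty$ a.s. Then an extension $(\widetilde\Omega,\FF,\QQ)$ of $(\Omega,\GG,\PP)$ carries continuous adapted $\R^d$-valued processes $X$ and $W$ such that:
\begin{enumerate}[(1)]
\item With $\widetilde B=B-\int_0^\cdot h_s(X_s)\d s$, the pair $(W,\widetilde B)$ is an $\FF$-Brownian motion, and
\[
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d W_t+\gamma_t(X_t)\d\widetilde B_t .
\]
\item $\mu_t=\L(X_t\,|\,\G_t)$ a.s.\ for every $t$.
\item If $h=0$ and $R=0$, then $W$ is independent of $\G_T$ and $\mu_t=\L(X_t\,|\,\G_T)$. Moreover, $\F_t$ is conditionally independent of $\F^W_T\vee\G_T$ given $\F^W_t\vee\G_t$, for every $t$.
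\end{enumerate}
\end{theorem}

The case $h=0$, $R=0$ contains \cite[Theorem 1.3]{LSZ}, and the case $R=0$ is the Kushner--Stratonovich equation. Feng and Ma \cite{FM} study superposition for nonlinear Zakai equations under standing assumptions that include bounded Lipschitz coefficients. For Markov generators, the fact that solutions of a filtered martingale problem are conditional laws is due to Kurtz \cite{Ku98} and Kurtz and Nappo \cite{KN}.

\begin{remark}
Moving all of the noise into $R$ shows that $a\ge0$ suffices for $\mu$ to be the filter of a diffusion with generator $L$, even if $a\ge\gamma\gamma^\top$ fails. The conclusions of (3) can then fail. For example, the Gaussian laws $\mu_t=N(B_t,T+1-t)$ solve \eqref{SPDE} with $\gamma=1$ and all other terms zero. Here $X$ is constant in time, so $\mu_t$ cannot equal $\L(X_t\,|\,\G_T)$ for all $t$.
\end{remark}

\subsection{A convexity criterion for superposition}

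Both theorems come from a statement that involves no differential operator. Let $E$ be a compact metric space and $\mu$ a c\`adl\`ag adapted $\P(E)$-valued process. A \emph{test pair} $(f,g)$ consists of a bounded c\`adl\`ag adapted $C(E)$-valued process $f$ and a $\mu$-integrable field $g$ on $E$. A \emph{lift} of $\mu$ is a probability measure on $\Omega\times D([0,T];E)$ with first marginal $\PP$, under which the coordinate process $X$ satisfies $\L(X_t\,|\,\G_t)=\mu_t$ for all $t$. On this space, $\FF$ is the usual augmentation of $\GG\vee\FF^X$.

\begin{theorem}\label{crit}
Let $\A$ be a set of test pairs. Assume that those first components which depend neither on $t$ nor on $\omega$ separate the points of $E$. The following are equivalent.
\begin{enumerate}[(1)]
\item There is a lift of $\mu$ under which $f_t(X_t)-\int_0^tg_s(X_s)\d s$ is an $\FF$-local martingale for every $(f,g)\in\A$.
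\item For every finite list $(f,g)=(f^i,g^i)_{i\le m}$ of pairs in $\A$ and every convex $\Phi\in C^2(\R^m)$, the process
\[
S^\Phi_t:=\la\mu_t,\Phi(f_t)\ra-\int_0^t\la\mu_s,\nabla\Phi(f_s)\cdot g_s\ra\d s
\]
is a $\GG$-local submartingale.
\end{enumerate}
\end{theorem}

The proof applies Strassen's theorem along the points of a Poisson process. The convexity inequality behind this step goes back to the proofs of Echeverr\'{\i}a's theorem and its extensions \cite{Ec,BK,KS}. We allow random test functions because they let us prescribe how the $\GG$-martingales behave in the lift.

\subsection{Outline of the paper}

Section \ref{s:pre} collects the tools that we use, and Section \ref{s:crit} proves Theorem \ref{crit}. Section \ref{s:sde} verifies the criterion for equations with common noise and proves Theorem \ref{sde}. Theorem \ref{main} is proved in Sections \ref{s:hist} and \ref{s:cont}.

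\section{Preliminaries}\label{s:pre}

Under any lift we have, by right-continuity and Fubini's theorem,
\begin{equation}\label{proj}
\L(X_\tau\,|\,\G_\tau)=\mu_\tau,\qquad\E\int_0^Tg_t(X_t)\d t=\E\int_0^T\la\mu_t,g_t\ra\d t
\end{equation}
for all $\GG$-stopping times $\tau\le T$ and all fields $g\ge0$. By localization, $\int_0^T|g_t(X_t)|\d t<\infty$ a.s.\ whenever $g$ is $\mu$-integrable. We use the following known facts.

\begin{enumerate}[(F1)]
\item Let $S$ be Polish. Probability measures on $\Omega\times S$ with first marginal $\PP$ converge \emph{stably} if the integrals of all bounded measurable functions that are continuous in the second variable converge. If the second marginals of a net are tight, then a subnet converges stably \cite[Theorem 2.8]{JM}. Stable convergence implies convergence in law jointly with any random variable on $\Omega$ that takes values in a Polish space.

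\item Call a field \emph{elementary} if it is a finite sum of products $\eta_t(\omega)\psi(x)$, where $\psi$ is bounded and continuous and $\eta$ is bounded, continuous and adapted. Elementary fields are dense in $L^1(\PP(\mathrm d\omega)\d t\,\mu_t(\mathrm dx))$, whenever this measure is finite. This follows from the monotone class theorem and from averaging $\eta$ over $[t-\delta,t]$.

\item Let $\alpha,\alpha'$ be probability kernels from a measurable space to $\R^m$, with finite first moments, such that $\alpha\le\alpha'$ pointwise in the convex order. Then they have a martingale coupling that is itself a kernel (\cite{St} and \cite[Theorem 1.3]{LV}). The convex order can be tested on a countable family of smooth convex Lipschitz functions.

\item Let $(Y_k)$ be a finite sequence adapted to $(\H_k)$, with $|Y_k|\le C$ and with conditional variation $\mathrm{cv}(Y):=\sum_k\E|\E[Y_{k+1}-Y_k\,|\,\H_k]|$. Its expected number of upcrossings of $[u,u']$ is at most $(\mathrm{cv}(Y)+C+|u|)/(u'-u)$. If $Y\ge0$, then $\PP(\max_kY_k\ge1)\le\E Y_0+\mathrm{cv}(Y)$. A uniformly bounded set of real c\`adl\`ag paths, with a uniform bound on the upcrossings of each rational interval, is relatively compact among c\`adl\`ag paths for convergence in Lebesgue measure \cite{MZ}.

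\item Let $\Theta$ be a bounded c\`adl\`ag adapted real process. Suppose that
\[
P(\Theta_t)-\int_0^t\Big(\mathsf b_sP'(\Theta_s)+\tfrac12\mathsf a_sP''(\Theta_s)+\int\big(P(\Theta_s+z)-P(\Theta_s)\big)\mathsf k_s(\mathrm dz)\Big)\d s
\]
is a local martingale for every polynomial $P$. Here $\mathsf b$, $\mathsf a\ge0$ and the measures $\mathsf k$ on $[-\delta,\delta]$ are progressive, and $\int_0^T(|\mathsf b_s|+\mathsf a_s+\mathsf k_s(\R))\d s<\infty$ a.s. Then $|\Delta\Theta|\le\delta$. Indeed, the hypothesis extends to $P\in C^2$ by approximation, so it identifies the compensator of the jumps of $\Theta$ \cite[Theorem II.2.42]{JS}.
\end{enumerate}

Let $\Rh$ be the one-point compactification of $\R^d$. We regard $\D$ as a point-separating subalgebra of $C(\Rh)$, and set all coefficients equal to zero at $\infty$. Fix a smooth nondecreasing function $\psi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. For $\rho\ge1$ let $\varphi_\rho(x)=\psi_0(|x|^2/\rho^2)$. Then $\varphi_\rho\in\D$ and
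\begin{equation}\label{cutoff}
|L\varphi_\rho|\le C\,\frac{|a|+|b\cdot x|}{1+|x|^2}\,\one_{\{|x|\ge\rho\}},
\end{equation}
with $C$ independent of $\rho$.

\section{Proof of the convexity criterion, Theorem \ref{crit}}\label{s:crit}

Assume (1). By It\^o's formula and convexity,
\[
\Phi(f_t(X_t))-\int_0^t\nabla\Phi(f_s(X_s))\cdot g_s(X_s)\d s
\]
is the sum of a local martingale and an increasing process. Stop it when $\int_0^t\la\mu_s,|g_s|\ra\d s$ reaches a given level. By \eqref{proj} the stopped process is dominated by an integrable variable, so it is a submartingale. Projecting on $\GG$ by means of \eqref{proj} gives (2). In the rest of the section we assume (2).

\medskip
\noindent\textbf{Step 1 (Localization).} For $(f,g)\in\A$ and $j\in\N$ put $\Lambda_t=\int_0^t\la\mu_s,|g_s|\ra\d s$ and $\zeta=1\wedge(j+1-\Lambda)^+$. Let $\A'$ be the set of all pairs $(\zeta f,\zeta g+\dot\zeta f)$ so obtained. For these pairs, $\int_0^T\la\mu_t,|\zeta_tg_t+\dot\zeta_tf_t|\ra\d t$ is bounded. Since $\zeta=1$ until $\Lambda$ reaches $j$, it suffices to prove (1) for $\A'$.

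We claim that $\A'$ satisfies (2). Take pairs $(f^i,g^i)_{i\le m}$ in $\A$, associated cutoffs $\zeta=(\zeta^i)$, and a convex $\Phi\in C^2$. Write $\Phi_z(y)=\Phi(z_1y_1,\dots,z_my_m)$ for $z\in[0,1]^m$. Stop all processes when $\sum_i\Lambda^i$ reaches a given level. Then $S^{\Phi_z}$ is a bounded submartingale which is continuous in $z$, uniformly in $(t,\omega)$. Hence its increments after time $u$ have nonnegative conditional mean given $\G_u$ even if $z$ is $\G_u$-measurable.

Given a partition $(u_k)$ of $[s,t]$, add up the increments over $[u_k,u_{k+1}]$ with $z=\zeta_{u_k}$. The sum is
\begin{multline*}
\la\mu_t,\Phi_{\zeta_t}(f_t)\ra-\la\mu_s,\Phi_{\zeta_s}(f_s)\ra-\sum_k\int_{u_k}^{u_{k+1}}\la\mu_u,\nabla\Phi_{\zeta_{u_k}}(f_u)\cdot g_u\ra\d u\\
-\sum_k\big\la\mu_{u_{k+1}},(\Phi_{\zeta_{u_{k+1}}}-\Phi_{\zeta_{u_k}})(f_{u_{k+1}})\big\ra .
\end{multline*}
The $\zeta^i$ are monotone and absolutely continuous, and $\mu$ and $f$ are right-continuous. So, as the mesh tends to zero, the sum converges boundedly to the increment over $[s,t]$ of the process $S^\Phi$ formed with the new pairs. This proves the claim. For pairs in $\A'$ the processes $S^\Phi$ are bounded, and hence are true submartingales.

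\medskip
\noindent\textbf{Step 2 (Approximation).} For $t>T$ put $\G_t=\G_T$, $\mu_t=\mu_T$, $f_t=f_T$ and $g_t=0$. Fix $n\in\N$ and a finite set $J\subset\A'$, and write $(f,g)$ for the corresponding $\R^m$-valued pair.

On a product extension, let $0=\theta_0<\theta_1<\cdots$ be the points of a Poisson process of rate $n$, independent of $\G_T$. Let $\H_k$ consist of the measurable events depending on $(\omega,\theta_1,\dots,\theta_k)$ whose section at each value of $(\theta_1,\dots,\theta_k)$ lies in $\G_{\theta_k}$. These $\sigma$-algebras increase with $k$. If $Y$ is progressive, then $Y_{\theta_k}$ is $\H_k$-measurable. If also $\E\int_0^\infty|Y_s|\d s<\infty$, then
\begin{equation}\label{campbell}
\E\Big[\int_{\theta_k}^{\theta_{k+1}}Y_s\d s\,\Big|\,\H_k\Big]=\frac1n\,\E[Y_{\theta_{k+1}}\,|\,\H_k],
\end{equation}
because $\theta_{k+1}-\theta_k$ is exponential. By Fubini's theorem, $(S^\Phi_{\theta_k})$ is an $(\H_k)$-submartingale. Since $\Phi(f)-\nabla\Phi(f)\cdot g/n\le\Phi(f-g/n)$, we obtain
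\[
\la\mu_{\theta_k},\Phi(f_{\theta_k})\ra\le\E\big[\la\mu_{\theta_{k+1}},\Phi((f-g/n)_{\theta_{k+1}})\ra\,\big|\,\H_k\big]
\]
for smooth convex Lipschitz $\Phi$.

Let $\alpha_k$ be the image of $\mu_{\theta_k}$ under $f_{\theta_k}$. Let $\alpha_k'$ be the conditional mean, given $\H_k$, of the image of $\mu_{\theta_{k+1}}$ under $(f-g/n)_{\theta_{k+1}}$. We have shown that $\alpha_k\le\alpha_k'$ in the convex order, almost surely. By (F3) there is an $\H_k$-measurable martingale kernel $p_k$ which carries $\alpha_k$ to $\alpha_k'$. Disintegrate, again $\H_k$-measurably,
\begin{equation}\label{coupling}
\mu_{\theta_k}(\mathrm dx)\,p_k(f_{\theta_k}(x),\mathrm dz)=\alpha_k'(\mathrm dz)\,p_k^*(z,\mathrm dx).
\end{equation}

Put $K=\lceil n(T+1)\rceil$. We sample a chain backwards, using a new independent uniform variable at each step. First draw $\xi_K$ from $\mu_{\theta_K}$. Given $\xi_{k+1}$, set $z_{k+1}=(f-g/n)_{\theta_{k+1}}(\xi_{k+1})$ and draw $\xi_k$ from $p_k^*(z_{k+1},\cdot)$.

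If $\L(\xi_{k+1}\,|\,\H_{k+1})=\mu_{\theta_{k+1}}$, then $\L(z_{k+1}\,|\,\H_k)=\alpha_k'$, and so $(\xi_k,z_{k+1})$ has conditional law \eqref{coupling} given $\H_k$. By backward induction,
\begin{equation}\label{chain}
\L(\xi_k\,|\,\H_k)=\mu_{\theta_k},\qquad\E[z_{k+1}\,|\,\H_k,\xi_k]=f_{\theta_k}(\xi_k).
\end{equation}
The variables $\xi_0,\dots,\xi_{k-1}$ are $\H_k$-measurable functions of $\xi_k$ and of uniform variables that are independent of $(\H_K,\xi_k,\xi_{k+1})$. They may therefore be added to the conditioning in the second identity. Hence
\[
M_k:=f_{\theta_k}(\xi_k)-\frac1n\sum_{l=1}^kg_{\theta_l}(\xi_l)
\]
is a martingale for $\H_k\vee\sigma(\xi_0,\dots,\xi_k)$.

For $t\in[0,T+1)$ put $X_t=\xi_{\lfloor nt\rfloor+1}$ and $\theta(t)=\theta_{\lfloor nt\rfloor+1}$. Let $\QQ^{J,n}$ be the law of $(\omega,X)$ on $\Omega\times L^0$, where $L^0$ is the Polish space of measurable paths $[0,T+1)\to E$ with convergence in measure.

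\medskip
\noindent\textbf{Step 3 (Tightness).} By the Lindel\"of property of $E^2$ minus its diagonal, $\A$ contains a sequence of pairs $(\psi_l,g^l)$ such that the functions $\psi_l\in C(E)$ separate points. We consider only those $(J,n)$ for which $J$ contains the $j$-th localization of $(\psi_l,g^l)$ for all $j,l\le n$. These indices form a directed set.

Fix $j$ and $l$, and let $(f,g)$ be this localized pair. If $n\ge j\vee l$, then by \eqref{campbell} and \eqref{chain} the conditional variation of $f_{\theta_k}(\xi_k)$ is at most $\E\int_0^T\la\mu_t,|g_t|\ra\d t$. If $n<j\vee l$, then the chain has a bounded number of steps. Moreover $f\equiv\psi_l$ on an event whose probability tends to one as $j\to\infty$.

By (F4), the number of upcrossings of any given interval by $\psi_l(X)$ is therefore tight over all indices. The $\psi_l$ embed $E$ as a compact subset of $\R^\N$. So, again by (F4), the laws of $X$ are tight in $L^0$, with compact sets that consist of c\`adl\`ag paths. Let $\QQ$ be the stable limit of a subnet. Under $\QQ$ we may take $X$ to be c\`adl\`ag.

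\medskip
\noindent\textbf{Step 4 (Limit).} Fix $r\in(0,T+1)$, a bounded $\G_r$-measurable variable $Y$, and $\eta\in C^1_c((r,T+1))$. Below, $o(1)$ denotes terms that vanish as $n\to\infty$, uniformly in $J$. Note that $\theta(t)\to t$ uniformly in probability, and that $Y\one_{\{\theta_k\ge r\}}$ is $\H_k$-measurable. As $\mu$ is c\`adl\`ag, \eqref{chain} gives, for $\psi\in C(E)$,
\[
\E_{\QQ^{J,n}}\Big[Y\int\eta(t)\psi(X_t)\d t\Big]=\E\Big[Y\int\eta(t)\la\mu_t,\psi\ra\d t\Big]+o(1).
\]
Pass to the limit, and let $\eta$ concentrate at $r$ from the right. This gives $\L(X_r\,|\,\G_r)=\mu_r$ under $\QQ$. The case $r=0$ follows by right-continuity.

Now fix one pair $(f,g)\in\A'$, and let $J$ contain it. Let $\Psi$ be the product of $Y$ and a bounded continuous function of $X|_{[0,r)}$. Let $k_0$ be the first $k$ with $\eta(k/n)\ne0$. Then $\Psi\one_{\{\theta_{k_0}\ge r\}}$ is known at step $k_0$, so it is orthogonal to
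\[
-\sum_k\eta(k/n)(M_{k+1}-M_k)=\int\Big(\dot\eta(t)f_{\theta(t)}(X_t)+\eta\big(\tfrac{\lfloor nt\rfloor}n\big)g_{\theta(t)}(X_t)\Big)\d t .
\]
Choose an elementary field $\tilde g$, vanishing for large $t$, with $\E\int_0^\infty\la\mu_t,|g_t-\tilde g_t|\ra\d t\le\delta$. By \eqref{campbell} and \eqref{chain}, replacing $g$ by $\tilde g$ costs at most $\|\eta\|_\infty\delta$ in $L^1$. The processes $f$ and $\tilde g$ are bounded and c\`adl\`ag in $C(E)$. So at a further cost $o(1)$ we may drop the indicator and replace $\theta(t)$ and $\lfloor nt\rfloor/n$ by $t$. Thus
\[
\Big|\E_{\QQ^{J,n}}\Big[\Psi\int\big(\dot\eta(t)f_t(X_t)+\eta(t)\tilde g_t(X_t)\big)\d t\Big]\Big|\le\|\Psi\|_\infty\|\eta\|_\infty\,\delta+o(1).
\]
This bound passes to the stable limit. Under $\QQ$ we return from $\tilde g$ to $g$ as in \eqref{proj}, and let $\delta\to0$.

With $M_t=f_t(X_t)-\int_0^tg_s(X_s)\d s$, the result reads $\int\dot\eta(t)\,\E_\QQ[\Psi M_t]\d t=0$. The right-continuous function $t\mapsto\E_\QQ[\Psi M_t]$ is therefore constant on $[r,T+1)$. The variables $\Psi$ generate $\G_r\vee\sigma(X_u:u<r)$. Letting $r$ decrease to any $s\in[0,T]$ shows that $M$ is an $\FF$-martingale. Restricting $X$ to $[0,T]$ gives the required lift. \qed

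\section{Superposition from SPDE to SDE}\label{s:sde}

We first treat an abstract equation with common noise, which will also cover the particle systems of Section \ref{s:hist}. For a bounded $\GG$-martingale $N$, define $\beta^N$ by $\d[N,B]_t=\beta^N_t\d t$. Then $\E\int_0^T|\beta^N_t|^2\d t<\infty$.

\begin{proposition}\label{abstract}
Let $E$ be a compact metric space and $\mathcal E\subset C(E)$ a point-separating algebra containing $1$. Let $A$ and $V$ be linear maps from $\mathcal E$ to scalar and vector fields, with $A1=0$ and $V(\varphi\psi)=\varphi V\psi+\psi V\varphi$. Assume that
\begin{equation}\label{parab}
A\Phi(\varphi)\ge\sum_i\partial_i\Phi(\varphi)A\varphi_i+\frac12\sum_{i,j}\partial_{ij}\Phi(\varphi)\,V\varphi_i\cdot V\varphi_j
\end{equation}
whenever $\varphi\in\mathcal E^m$ and $\Phi$ is a polynomial that is convex on an open ball containing $\varphi(E)$. Let $\mu$ be a c\`adl\`ag adapted $\P(E)$-valued process and $h$ a vector field. Suppose that, for every $\varphi\in\mathcal E$, the field $A\varphi$ is $\mu$-integrable, $\int_0^T\la\mu_t,|V_t\varphi|+|h_t|\ra^2\d t<\infty$ a.s., and
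\[
\d\la\mu_t,\varphi\ra=\la\mu_t,A_t\varphi\ra\d t+\la\mu_t,(V_t+h_t)\varphi\ra\cdot\d B_t+\d R^\varphi_t
\]
for a local martingale $R^\varphi$. Then $\mu$ has a lift under which
\begin{equation}\label{MP}
N_t\varphi(X_t)-\int_0^t\big(N_sA_s\varphi+\beta^N_s\cdot(V_s+h_s)\varphi\big)(X_s)\d s
\end{equation}
is an $\FF$-local martingale for every $\varphi\in\mathcal E$ and every bounded $\GG$-martingale $N$ such that $[N,R^\psi]=0$ for all $\psi\in\mathcal E$.
\end{proposition}

\noindent\textbf{Proof.} We apply Theorem \ref{crit} to the test pairs $f=N\varphi$, $g=NA\varphi+\beta^N\cdot(V+h)\varphi$. Those with $N=1$ separate points. Take $m$ such pairs, built from $(N^i,\varphi_i)$, and write $N=(N^i)$ and $\beta^i=\beta^{N^i}$.

Take an open ball containing all points $(z_i\varphi_i(x))_i$ with $|z_i|\le\|N^i\|_\infty$. On this ball, a convex $\Phi\in C^2(\R^m)$ is a $C^2$-limit of polynomials that are convex there: add $\delta|\cdot|^2$ before approximating. After stopping, the corresponding processes $S^\Phi$ converge uniformly. So we may assume that $\Phi$ is such a polynomial.

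The function $\Psi(x,z)=\Phi(z_1\varphi_1(x),\dots,z_m\varphi_m(x))$ is a polynomial in $z$ with coefficients in $\mathcal E$. The hypothesis $[N^i,R^\psi]=0$ excludes common jumps. Hence, by It\^o's formula, $\la\mu_t,\Psi(\cdot,N_t)\ra$ is the sum of a local martingale, of the integral
\begin{equation}\label{itodrift}
\int_0^t\Big\la\mu_s,\Big(A\Psi+\sum_i\beta^i\cdot(V+h)\partial_{z_i}\Psi+\frac12\sum_{i,j}\beta^i\cdot\beta^j\,\partial_{z_iz_j}\Psi\Big)(\cdot,N_s)\Big\ra\d s,
\end{equation}
and of
\begin{multline*}
\frac12\sum_{i,j}\int_0^t\la\mu_s,\partial_{z_iz_j}\Psi(\cdot,N_s)\ra\big(\mathrm d[N^i,N^j]^c_s-\beta^i_s\cdot\beta^j_s\d s\big)\\
+\sum_{s\le t}\big\la\mu_{s-},\Psi(\cdot,N_s)-\Psi(\cdot,N_{s-})-\nabla_z\Psi(\cdot,N_{s-})\cdot\Delta N_s\big\ra .
\end{multline*}
The last expression is increasing. Indeed, $\Psi$ is convex in $z$, and the integrator is the covariation matrix of the continuous martingale parts of the processes $N^i-\int\beta^i\cdot\mathrm dB$.

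By \eqref{parab} and the Leibniz rule for $V$, the function integrated against $\mu_s$ in \eqref{itodrift} is at least
\[
\nabla\Phi(f)\cdot g+\frac12\sum_{i,j}\partial_{ij}\Phi(f)\,(N^iV\varphi_i+\varphi_i\beta^i)\cdot(N^jV\varphi_j+\varphi_j\beta^j)\ \ge\ \nabla\Phi(f)\cdot g .
\]
Thus $S^\Phi$ is a local submartingale. \qed

\medskip

From now on, $\mathcal N$ denotes the set of bounded $\GG$-martingales $N$ with $[N,R^\varphi]=0$ for all $\varphi\in\D$, where $R^\varphi$ is as in \eqref{SPDE}. It contains the constants and, after stopping, the components of $B$.

\medskip
\noindent\textbf{Proof of Theorem \ref{sde}. Step 1 (Continuous lift).} Apply Proposition \ref{abstract} with $E=\Rh$, $\mathcal E=\D$, $A=L$ and $V=\gamma^\top\nabla$. Inequality \eqref{parab} holds because $a\ge\gamma\gamma^\top$. This gives a process $X$ satisfying (2). By (F5) with $\mathsf k=0$, each $\varphi(X)$ is continuous, so $X$ is continuous in $\Rh$.

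Let $\tau$ be the first time at which the time integral in \eqref{growth} reaches a given level, or $T$ if it does not. Optional stopping and \eqref{proj} give
\[
\QQ\Big(\sup_{t\le\tau}|X_t|>2\rho\Big)\le\E\la\mu_0,\varphi_\rho\ra+\E\int_0^\tau\la\mu_t,|L_t\varphi_\rho|\ra\d t .
\]
By \eqref{cutoff}, the right-hand side tends to zero as $\rho\to\infty$. Hence $X$ stays in $\R^d$.

\medskip
\noindent\textbf{Step 2 (Martingale problem to SDE).} Take $N=1$ in \eqref{MP}, with $\varphi$ linear or quadratic on large balls. It follows that $X-\int b(X)\d t$ is a local martingale with covariation $\int a(X)\d t$.

Take $\varphi=1$. It follows that $N-\int\beta^N\cdot h(X)\d t$ is an $\FF$-local martingale for $N\in\mathcal N$. Quadratic covariations do not depend on the filtration, so $\widetilde B$ is an $\FF$-Brownian motion by L\'evy's theorem. Comparing \eqref{MP} with the product rule for $N\varphi(X)$ then gives $\d[X,N]=\gamma(X)\beta^N\d t$.

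Consequently
\[
D:=X-X_0-\int b(X)\d t-\int\gamma(X)\d\widetilde B
\]
is a continuous local martingale with covariation $\int\sigma^2(X)\d t$, and $[D,N]=0$ for all $N\in\mathcal N$. Adjoin an independent Brownian motion $W'$, and let $\sigma^+$ be the pseudo-inverse of $\sigma$. Put
\[
W=\int\sigma^+(X)\d D+\int(I-\sigma^+\sigma)(X)\d W'.
\]
Then $W$ is a Brownian motion, $D=\int\sigma(X)\d W$, and $[W,N]=0$ for $N\in\mathcal N$. This proves (1).

\medskip
\noindent\textbf{Step 3 (Compatibility).} Let $h=0$ and $R=0$. Then every bounded $\GG$-martingale $N$ is an $\FF$-martingale with $[N,W]=0$. Multiplying $N$ by a complex exponential martingale of $W$ gives, for bounded deterministic $\eta$,
\[
\E\Big[N_T\exp\Big(\mathrm i\int_t^T\eta\cdot\mathrm dW\Big)\,\Big|\,\F_t\Big]=\E[N_T\,|\,\G_t]\exp\Big(-\frac12\int_t^T|\eta|^2\d s\Big).
\]
The variables inside the left-hand expectation are total in $L^2(\G_T\vee\sigma(W_s-W_t:s\ge t))$, and the right-hand side is $\G_t$-measurable. This yields the conditional independence in (3). Taking expectations at $t=0$ shows that $W$ is independent of $\G_T$. Taking $\eta=0$ shows that $\L(X_t\,|\,\G_T)=\L(X_t\,|\,\G_t)$. \qed

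\begin{remark}
The usual conditions are not imposed in \cite{LSZ}. To recover the statement there, apply Theorem \ref{sde} to the augmentation of $\GG$. The conditional independence in (3), with $\F^X_t$ in place of $\F_t$, then holds for the original filtration as well. For $t>0$ this is because $\F^X_t=\bigvee_{s<t}\F^X_s$. For $t=0$ it is because $\mu_0$ is $\G_0$-measurable.
\end{remark}

\section{Superposition from SPDE to historical SPDE: lifting the equation}\label{s:hist}

We first work on a compact space of paths. Let $\TT$ be the set of points $k2^{-l}T$ in $[0,T]$, let $\sK=(\Rh)^\TT$, and let $\C_\TT$ be the part of $\C$ that involves only times in $\TT$. This is a dense subalgebra of $C(\sK)$.

For $F\in\C_\TT$, the functions $\nabla_tF$ and $\nabla^2_tF$ are continuous on $\sK$ and piecewise constant in $t$. On paths that are constant on $\TT\cap[t,T]$, they vanish unless $y_T$ lies in a ball determined by $F$. Coefficients are always evaluated at $y_T$.

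\begin{proposition}\label{onK}
Assume the hypotheses of Theorem \ref{main}, except \eqref{growth} and \eqref{cbar}. Then its conclusions hold with $\sK$ and $\C_\TT$ in place of $\sC$ and $\C$.
\end{proposition}

\noindent\textbf{Proof.} By \eqref{loc}, \eqref{int} and the Borel--Cantelli lemma, there are constants $k_\rho>0$ such that
\[
w:=1+|c|+|h|^2+\lambda+\sum_{\rho\in\N}k_\rho(|a|+|b|)\one_{\{|x|\le\rho\}}
\]
is a $\mu$-integrable field. For $\varphi\in\D$ we have $|L\varphi|+|\gamma^\top\nabla\varphi|^2+|\sigma\nabla\varphi|^2\le C_\varphi w$.

In Steps 1--3 we fix $m\in\N$. Let $T_m=T\wedge\inf\{t:\la\mu_t,1\ra\ge m/2\}$. We stop $\mu$ and $R$ at $T_m$, set the coefficients to zero from $T_m$ on, and replace $\mu$ by zero if $\la\mu_0,1\ra\ge m/2$. The equations remain valid, and now $\la\mu_t,1\ra\le m/2$.

\medskip
\noindent\textbf{Step 1 (Adding a level).} We turn growth and multiplicative noise into transport in an extra variable $u>0$. Let $E_1$ be the one-point compactification of $\Rh\times(0,\infty)$, with added point $\partial$. Put $\pi(\mathrm du)=e^{-u}\d u$ and
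\[
\nu_t=\frac1m\,\mu_t\otimes\pi+q_t\,\delta_\partial\in\P(E_1),\qquad q_t=1-\frac1m\la\mu_t,1\ra\ge\frac12 .
\]
Let $\mathcal E_1$ be the algebra spanned by $1$ and the products $\varphi(x)\psi(u)$ with $\varphi\in\D$ and $\psi\in C_c^\infty((0,\infty))$. For $f\in\mathcal E_1$ let $\bar f(x)=\int(f(x,u)-f(\partial))\,\pi(\mathrm du)$, so that $\bar f\in\D$. Define
\begin{align*}
\sV f&=\gamma^\top\nabla_xf+h\,\partial_uf,\\
\sL f&=Lf+c\,\partial_uf+(\partial_u-1)\Big((\gamma h)\cdot\nabla_xf+\frac12|h|^2\partial_uf\Big),
\end{align*}
both equal to zero at $\partial$. The operator $\sL$ is of second order, annihilates constants, and satisfies
\begin{equation}\label{carre}
\sL(f^2)-2f\,\sL f=|\sV f|^2+|\sigma\nabla_xf|^2 .
\end{equation}
Integration by parts in $u$ gives $\int\sL f\d\pi=(L+c)\bar f$ and $\int\sV f\d\pi=\gamma^\top\nabla\bar f+h\bar f$. Hence \eqref{SPDE} becomes
\begin{equation}\label{nu}
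\d\la\nu_t,f\ra=\la\nu_t,\sL f\ra\d t+\la\nu_t,\sV f\ra\cdot\d B_t+\frac1m\d R^{\bar f}_t .
\end{equation}

Next we choose the weights. Fix $\chi\in C_c^\infty((0,\infty))$ with $\chi\ge0$ and $\int\chi=1$. Put $\chi_m=m^{-1}\chi(\cdot/m)$ and
\[
v(u)=e^u\chi_m(u),\qquad r(u)=e^u\big(|\chi_m'(u)|+|\chi_m''(u)|\big).
\]
Then $\la\pi,v\ra=1$ and $\la\pi,r\ra\le C/m$. Since $(\partial_u-1)v=e^u\chi_m'$ and $(\partial_u-1)\partial_uv=e^u(\chi_m'+\chi_m'')$, we have
\begin{equation}\label{weights}
|\sL(\varphi v)-v\,(L+c)\varphi|\le C_\varphi\,rw,\qquad|\sV(\varphi v)-v\,(\gamma^\top\nabla\varphi+h\varphi)|\le C_\varphi\,r\sqrt w .
\end{equation}
Let $p(u,u')=v(u)/(v(u)+v(u'))$, with $0/0=1/2$. Then
\begin{equation}\label{magic}
\begin{gathered}
p(u,u')+p(u',u)=1,\qquad p(u,u')v(u')=p(u',u)v(u),\\
p(u,u')v(u')^2+p(u',u)v(u)^2=v(u)v(u').
\end{gathered}
\end{equation}
Finally choose $n=n(m)\ge m$ so large that $\eps:=m/n$ satisfies $\eps\|v+r\|_\infty\le1/m$.

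\medskip
\noindent\textbf{Step 2 (A particle system).} The state consists of $z=(z_1,\dots,z_n)\in E_1^n$ and of a sign $\mathsf s_{ij}\in\{\pm1\}$ for each ordered pair $i\ne j$. The signs only record reproduction events; auxiliary variables are used in a similar way in \cite{Ku11}.

Let $J_{ij}$ be the generator of the following transitions, all of which require $z_i=(x,u)\ne\partial$.
\begin{itemize}
\item \emph{Birth.} If $z_j=\partial$, then at rate $\frac{\lambda(x)}{mq}\,p(u,u')\,\pi(\mathrm du')$ the coordinate $z_j$ becomes $(x,u')$ and $\mathsf s_{ij}$ flips.
\item \emph{Death.} If $z_j=\partial$, then at rate $\frac{\lambda(x)}{mq}\int p(u',u)\,\pi(\mathrm du')$ the coordinate $z_i$ becomes $\partial$.
\item \emph{Replacement.} If $z_j=(x',u')$, then at rate $\kappa(x,x')\,p(u,u')$ the coordinate $z_j$ becomes $(x,u')$ and $\mathsf s_{ij}$ flips.
\end{itemize}
We claim that, for $f,g\in\mathcal E_1$,
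\begin{equation}\label{pair}
\big\la\nu_t^{\otimes2},(J_{12}+J_{21})(f\otimes g)\big\ra\d t=m^{-2}\d[R^{\bar f},R^{\bar g}]_t .
\end{equation}
Consider births and deaths first. If $f(\partial)=g(\partial)=0$, only births contribute, and they give
\[
m^{-2}\iiint\lambda(x)\big(p(u,u')+p(u',u)\big)f(x,u)g(x,u')\,\pi(\mathrm du)\pi(\mathrm du')\mu(\mathrm dx)=m^{-2}\la\mu,\lambda\bar f\bar g\ra .
\]
If $f(\partial)=0$ and $g=1$, then the deaths in $J_{12}$ cancel the births in $J_{21}$, and also $\bar g=0$. By symmetry and bilinearity, the contribution is $m^{-2}\la\mu,\lambda\bar f\bar g\ra$ in all cases.

After symmetrization in $(x,x')$, the replacements in $J_{12}$ contribute the integral of
\[
\tfrac12m^{-2}\kappa(x,x')\,p(u,u')\big(f(x,u)-f(x',u)\big)\big(g(x,u')-g(x',u')\big)
\]
against $\mu^{\otimes2}\otimes\pi^{\otimes2}$. Those in $J_{21}$ contribute the same with $p(u',u)$ in place of $p(u,u')$. Adding them and polarizing \eqref{bracket} proves \eqref{pair}.

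Let $\mathcal E$ be spanned by the products of $f_1(z_1)\cdots f_n(z_n)$, $f_i\in\mathcal E_1$, with functions of $\mathsf s$. With subscripts indicating the coordinate acted on, put
\[
A=\sum_i\sL_i+\sum_{i<j}\sV_i\cdot\sV_j+\sum_{i\ne j}J_{ij},\qquad V=\sum_i\sV_i .
\]
By \eqref{carre}, the differential part $A_0$ of $A$ satisfies $A_0(f^2)-2fA_0f=|Vf|^2+\sum_i|\sigma(x_i)\nabla_{x_i}f|^2$. The jump part satisfies $J_{ij}\Phi(f)\ge\nabla\Phi(f)\cdot J_{ij}f$ for convex $\Phi$. Hence \eqref{parab} holds.

Consider the product of $\nu_t^{\otimes n}$ and the uniform law of the signs, and note that the latter is invariant under flips. By It\^o's product rule, \eqref{nu} and \eqref{pair}, this process satisfies the equation of Proposition \ref{abstract}, with the field $h$ of that proposition equal to zero. Its remainder martingales are stochastic integrals with respect to the $R^\varphi$, so they have zero covariation with every $N\in\mathcal N$. The integrability hypotheses follow from those of $w$ and $\kappa$.

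We obtain a c\`adl\`ag process $(Z,\mathsf s)$ which satisfies \eqref{MP} for all $N\in\mathcal N$. In particular, these $N$ remain martingales. Given $\G_t$, the variables $Z^1_t,\dots,Z^n_t$ are independent with law $\nu_t$. Write $Z^i=(X^i,U^i)$, with the conventions $X^i=\infty$ and $v(U^i)=r(U^i)=0$ when $Z^i=\partial$. A particle may also enter or leave $\partial$ continuously. We need no information about this, since $v$ vanishes near $\partial$.

\medskip
\noindent\textbf{Step 3 (Genealogy).} For $s\le t$ we define $\alpha_{s,t}(j)$, the index of the time-$s$ ancestor of particle $j$. Let $\alpha_{s,s}$ be the identity. If at a time $t>s$ the sign $\mathsf s_{ij}$, and no other, changes, put $\alpha_{s,t}(j)=\alpha_{s,t-}(i)$. There are no other changes. This is well defined because $\mathsf s$ has finitely many jumps.

Define $Y^i_t\in\sK$ and $H^m_t\in\M(\sK)$ by
\[
Y^i_t(s)=X_{s\wedge t}^{\alpha_{s\wedge t,t}(i)},\quad s\in\TT,\qquad H^m_t=\eps\sum_iv(U^i_t)\,\delta_{Y^i_t}.
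\]

For fixed $s$, property \eqref{MP} extends to functions $\Psi(Z_t,\alpha_{s,t})$, $t\ge s$, with $\Psi(\cdot,\alpha)\in\mathcal E$, provided that $A$ is understood to update $\alpha$ at births and replacements. To see this, fix possible values $(\alpha',\mathsf s')$. Let $f(z,\mathsf s)=\Psi(z,\alpha'')$, where $\alpha''$ is the update of $\alpha'$ caused by a change from $\mathsf s'$ to $\mathsf s$. Integrate the indicator of $\{(\alpha_{s,t-},\mathsf s_{t-})=(\alpha',\mathsf s')\}$ against the local martingale \eqref{MP} for $f$, and sum over $(\alpha',\mathsf s')$.

Fix $F\in\C_\TT$, and let $\Theta_t=\la H^m_t,F\ra$. Let $s<s'$ be consecutive among $0$, $T$ and the times occurring in $F$. For $t\in[s,s']$, $\Theta_t$ is a finite sum of terms
\[
\eps\sum_iG\big(Y_s^{\alpha_{s,t}(i)}\big)\,\varphi(X^i_t)\,v(U^i_t),\qquad G\in\C_\TT,\ \varphi\in\D .
\]
Thus $\Theta$ is c\`adl\`ag. Its powers are combinations of functions $\Psi$ as above, with bounded coefficients known at time $s$. We may therefore compute with $A$.

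Let $\vartheta_t=\#\{j:Z^j_t=\partial\}/(nq_t)$. The jump part of $A$ acts on $\Theta$ as follows.
\begin{itemize}
\item Births from $i$ add $\eps v(u')F(Y^i)$, at rate $\eps^{-1}\vartheta\lambda(X^i)\,p(U^i,u')\,\pi(\mathrm du')$.
\item The death of $i$ subtracts $\eps v(U^i)F(Y^i)$, at rate $\eps^{-1}\vartheta\lambda(X^i)\int p(u',U^i)\,\pi(\mathrm du')$.
\item The replacement of $j$ by $i$ adds $\eps v(U^j)(F(Y^i)-F(Y^j))$, at rate $\kappa(X^i,X^j)\,p(U^i,U^j)$.
\end{itemize}
By the second identity in \eqref{magic}, these jumps produce no drift. By the third identity and $\la\pi,v\ra=1$, the rate of their squares is $\Gamma_t(H^m_t,F)+(\vartheta_t-1)\la H^m_t,\lambda_tF^2\ra$.

Introduce the functionals
\begin{gather*}
\mathsf b_t(H)=\la H,(L_t+c_t)F\ra,\qquad\mathsf v_t(H)=\la H,\gamma_t^\top\nabla_tF+h_tF\ra,\\
\mathsf q_t(H)=|\mathsf v_t(H)|^2+\Gamma_t(H,F),
\end{gather*}
and the measures $\mu^\phi_t=\eps\sum_i\phi(U^i_t)\delta_{X^i_t}$ for $\phi\in\{v,r\}$. Thus $\mu^v_t$ is the $y_T$-marginal of $H^m_t$. The operators $\sV_i\cdot\sV_j$ annihilate $\Theta$. Using \eqref{carre} and \eqref{weights}, we conclude that, for $N\in\mathcal N$, the processes
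\begin{equation}\label{three}
N_t,\qquad N_t\Theta_t-\int_0^t(N_s\mathsf b^m_s+\beta^N_s\cdot\mathsf v^m_s)\d s,\qquad\Theta_t^2-\int_0^t(2\Theta_s\mathsf b^m_s+\mathsf q^m_s)\d s
\end{equation}
are local martingales, where
\begin{equation}\label{errors}
\begin{gathered}
|\mathsf b^m-\mathsf b(H^m)|\le C\la\mu^r,w\ra,\qquad|\mathsf v^m-\mathsf v(H^m)|\le C\la\mu^r,\sqrt w\ra,\\
\big|\mathsf q^m-|\mathsf v^m|^2-\Gamma(H^m,F)\big|\le C\big(m^{-1}+|\vartheta-1|\big)\la\mu^v,w\ra .
\end{gathered}
\end{equation}
The constant $C$ depends only on $F$. The term with $m^{-1}$ bounds $\eps^2\sum_iv(U^i)^2|\sigma\nabla_tF(Y^i)|^2$. Finally, (F5) gives
\begin{equation}\label{jumps}
|\Delta\Theta|\le2\|F\|_\infty/m .
\end{equation}

\medskip
\noindent\textbf{Step 4 (Approximation).} We now let $m$ vary, and $\mu$ again denotes the original process. For $\ell\in\N$ let $\Omega_\ell=\{\la\mu_0,1\ra<\ell\}$ and
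\begin{equation}\label{tau}
\tau=T\wedge\inf\Big\{t:\la\mu_t,1\ra+\int_0^t\big(\la\mu_s,w_s\ra+\la\mu_s^{\otimes2},\kappa_s\ra\big)\d s\ge\ell\Big\}.
\end{equation}
Almost surely $\tau=T$ for large $\ell$, and $\tau=0$ off $\Omega_\ell$. Take $m>2\ell$, so that $\tau\le T_m$.

On $\Omega_\ell\cap\{t\le\tau\}$, the conditional independence of the particles gives, for fields $g,g'\ge0$ and $\phi,\phi'\in\{v,r\}$,
\begin{equation}\label{moments}
\begin{aligned}
\E[\la\mu_t^\phi,g\ra\,|\,\G_t]&=\la\pi,\phi\ra\la\mu_t,g\ra,\\
\E[\la\mu_t^\phi,g\ra\la\mu_t^{\phi'},g'\ra\,|\,\G_t]&\le\la\pi,\phi\ra\big(\la\pi,\phi'\ra\la\mu_t,g\ra\la\mu_t,g'\ra+m^{-1}\la\mu_t,gg'\ra\big),\\
\E[\exp\la H^m_t,1\ra\,|\,\G_t]&\le(1+2\ell/n)^n\le e^{2\ell}.
\end{aligned}
\end{equation}
By \eqref{proj}, the last bound also holds on $\Omega_\ell$ at time $t\wedge\tau$. In addition, the part $i\ne j$ of $\mu^v_t\otimes\mu^v_t$ has conditional mean $(1-1/n)\mu_t^{\otimes2}$, and $\E[|\vartheta_t-1|\,|\,\G_t,Z^i_t]\le Cn^{-1/2}$.

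Let $D^m$ be one of the processes $N\mathsf b^m$, $\beta^N\cdot\mathsf v^m$, $\Theta\mathsf b^m$, $\mathsf q^m$. Let $D_t(H)$ be the corresponding functional, namely $N\mathsf b(H)$, $\beta^N\cdot\mathsf v(H)$, $\la H,F\ra\mathsf b(H)$ or $\mathsf q(H)$. By \eqref{errors} and \eqref{moments}, $\E\int_0^\tau|\mathsf v_t(H^m_t)|^2\d t$ is bounded and $\E\int_0^\tau|\mathsf v^m_t-\mathsf v_t(H^m_t)|^2\d t\to0$, because $\la\pi,r\ra\to0$. The same estimates and the Cauchy--Schwarz inequality then give, in all four cases,
\begin{equation}\label{DmD}
\E\int_0^\tau|D^m_t-D_t(H^m_t)|\d t\longrightarrow0 .
\end{equation}

Next we remove the roughness of the coefficients. For $H$ carried by paths that are constant after $t$, the functional $D_t(H)$ is a finite sum of terms
\[
\int g_t(y_T)\,G_t(y)\,H(\mathrm dy)\qquad\text{or}\qquad\iint g_t(y_T,y_T')\,G_t(y,y')\,H(\mathrm dy)H(\mathrm dy').
\]
Here $G_t$ is nonrandom, continuous on $\sK$ or $\sK^2$, and piecewise constant in $t$. The scalar field $g$ is integrable for $\one_{\{t<\tau\}}\PP(\mathrm d\omega)\d t\,\mu_t$, or for the same measure with $\mu_t^{\otimes2}$. Replace each $g$ by an elementary field $\tilde g$ that is close to it in this $L^1$ space, and call the result $\widetilde D_t(H)$.

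At $H=H^m_t$, the errors in the single integrals and in the off-diagonal parts of the double integrals have expected time integral at most $\|G\|_\infty\|g-\tilde g\|_{L^1}$. The diagonal parts are at most $Cm^{-1}\la\mu^v_t,w+\|\tilde g\|_\infty\ra$. Here we use that the factor $G$ which accompanies $\kappa$ vanishes on the diagonal. In view of \eqref{DmD}, given $\delta>0$ we can choose $\widetilde D$ so that
\begin{equation}\label{approx}
\limsup_{m\to\infty}\E\int_0^\tau|D^m_t-\widetilde D_t(H^m_t)|\d t\le\delta,\qquad\E\int_0^\tau|D_t(H_t)-\widetilde D_t(H_t)|\d t\le\delta .
\end{equation}
The second bound holds for every process $H$, on any extension, that has property (1) of Theorem \ref{main}. Note also that $|\widetilde D_t(H)|\le C_\delta(1+\la H,1\ra^2)$.

\medskip
\noindent\textbf{Step 5 (Tightness).} The process $\Theta$ has drift $\mathsf b^m$, and its martingale part has predictable quadratic variation $\int\mathsf q^m\d t$. By \eqref{approx} and the exponential moment in \eqref{moments}, for any stopping times $\tau_m$ and any $\eta\in(0,T]$,
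\[
\limsup_{m\to\infty}\E\int_{\tau_m\wedge\tau}^{(\tau_m+\eta)\wedge\tau}(|\mathsf b^m_t|+\mathsf q^m_t)\d t\le2\delta+C_{\delta,\ell}\sqrt\eta .
\]
The initial values $\Theta_0$ are tight. By Aldous's criterion \cite[Theorem VI.4.5]{JS}, the processes $\Theta_{\cdot\wedge\tau}$ are tight. Since $\ell$ is arbitrary, so are the processes $\Theta$, and by \eqref{jumps} their limit points are continuous.

Apply this to a countable dense set of functions $F$ which contains $1$. These functions embed $\M(\sK)$ as a closed subset of $\R^\N$. Hence $(H^m)$ is tight in $D([0,T];\M(\sK))$, with continuous limit points.

Let $\QQ$ be a stable limit of the laws of $(\omega,H^m)$ along a subnet. It lives on $\widetilde\Omega=\Omega\times C([0,T];\M(\sK))$. Let $H$ be the coordinate process, and let $\FF$ be the usual augmentation of $\GG\vee\FF^H$.

\medskip
\noindent\textbf{Step 6 (Limit).} The set of paths that are constant on $\TT\cap[t,T]$ is closed and carries $H^m_t$. By \eqref{moments}, $\la\mu^v_t,\varphi\ra\to\la\mu_t,\varphi\ra$ in probability for $\varphi\in\D$. Together with the continuity of $H$ and $\mu$, this proves (1).

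Stopped at $\tau$, the processes in \eqref{three} are martingales, because $\Theta$ is bounded for fixed $m$ and the drifts are integrable. Multiply an increment over $[s,t]$ by a bounded $\G_s$-measurable variable that vanishes off $\Omega_\ell$, and by a bounded continuous function of finitely many $H^m_u$ with $u\le s$. The product has mean zero.

Now replace each $D^m$ by $\widetilde D(H^m)$. The product becomes a function of $H^m$ and of a random variable on $\Omega$ with values in a Polish space. That variable collects $\tau$, $N_{s\wedge\tau}$, $N_{t\wedge\tau}$, the $\G_s$-measurable factor, and the continuous processes occurring in $\widetilde D$. The function is continuous wherever $H$ is continuous, and the products are uniformly integrable by \eqref{moments}. By (F1) their means converge.

Using \eqref{approx} and letting $\delta\to0$, we find that, under $\QQ$ and with $\Theta=\la H,F\ra$, the processes
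\[
N,\qquad N\Theta-\int\big(N\mathsf b(H)+\beta^N\cdot\mathsf v(H)\big)\d t,\qquad\Theta^2-\int\big(2\Theta\,\mathsf b(H)+\mathsf q(H)\big)\d t
\]
are $\FF$-local martingales. In particular, $B$ is an $\FF$-Brownian motion. Also $M=\Theta-\Theta_0-\int\mathsf b(H)\d t$ is a continuous local martingale with $\d[M]=\mathsf q(H)\d t$ and $\d[M,B]=\mathsf v(H)\d t$. Hence $R^F:=M-\int\mathsf v(H)\cdot\mathrm dB$ has the properties stated in (2).

It remains to treat a general $\GG$-martingale, and by $L^1$-approximation we may take it bounded. The choice $F(y)=\varphi(y_T)$ gives $R^F=R^\varphi$, so each $R^\varphi$ is an $\FF$-local martingale. Consider the stable subspace of square-integrable $\GG$-martingales generated by suitably stopped versions of the $R^\varphi$. It consists of continuous $\FF$-martingales. By the Kunita--Watanabe decomposition, a bounded $\GG$-martingale is the sum of an element of this subspace and a martingale that is orthogonal to every $R^\varphi$. The second summand has a bounded initial value and bounded jumps, so it is locally in $\mathcal N$. The sum is thus a bounded $\FF$-local martingale, hence an $\FF$-martingale. \qed

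\section{Superposition from SPDE to historical SPDE: continuity of the paths}\label{s:cont}

\noindent\textbf{Proof of Theorem \ref{main}.} Let $H$ be given by Proposition \ref{onK}. We identify $\sC$ with a Borel subset of $\sK$ by restriction to $\TT$. Add the field in \eqref{growth} to $w$, fix $\ell$, and define $\Omega_\ell$ and $\tau$ as in \eqref{tau}.

\medskip
\noindent\textbf{Step 1 (Removing the growth).} Let $\varrho_t=\exp(-\int_0^t\bar c_s\d s)$ and
\[
\widehat H_t(\mathrm dy)=\one_{\Omega_\ell}\Big(\varrho_{t\wedge\tau}H_{t\wedge\tau}(\mathrm dy)+\int_0^{t\wedge\tau}\varrho_s\big(\bar c_s-c_s(y_T)\big)H_s(\mathrm dy)\d s\Big).
\]
By \eqref{cbar}, this is a continuous process of nonnegative measures, with total mass at most $3\ell$. The measure $\widehat H_t$ is carried by paths that are constant after $t$. By \eqref{HSPDE}, for $F\in\C_\TT$,
\begin{equation}\label{hat}
\la\widehat H_t,F\ra-\int_0^{t\wedge\tau}\varrho_s\la H_s,L_sF\ra\d s\quad\text{is a bounded martingale.}
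\end{equation}
Let $\Pi=\E\widehat H_T$. This is a finite measure on $\sK$, and its $y_0$-marginal is $\E[\one_{\Omega_\ell}\mu_0]$.

Let $s<t$ be in $\TT$. Suppose that $F\in\C_\TT$ depends only on $y|_{[0,s]}$ and $y_t$, and vanishes when $y_t=y_s$. Then $\la\widehat H_s,F\ra=0$, and $L_uF=0$ for $u\ge t$. So \eqref{hat} gives
\begin{equation}\label{spine}
\E\la\widehat H_{t'},F\ra=\E\int_{s\wedge\tau}^{t\wedge t'\wedge\tau}\varrho_u\la H_u,L_uF\ra\d u,\qquad t'\in[s,T].
\end{equation}

\medskip
\noindent\textbf{Step 2 (The mean measure is carried by $\sC$).} Fix $\varphi\in\D$ and put $\Delta_{s,t}=\varphi(y_t)-\varphi(y_s)$. Take $t'=T$ and $F=G\Delta_{s,t}$ in \eqref{spine}, where $G\in\C_\TT$ depends only on $y|_{[0,s]}$ and $|G|\le1$. Such $G$ approximate in $L^1(\Pi)$ every measurable function of $y|_{[0,s]}$ that is bounded by $1$. Hence, along any finite subset of $\TT$, the conditional variation of $\varphi(y_t)$ under $\Pi$ is at most $\E\int_0^\tau\la\mu_u,|L_u\varphi|\ra\d u$.

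By (F4), for $\Pi$-a.e.\ $y$ the function $\varphi(y_\cdot)$ has one-sided limits along $\TT$ at every point of $[0,T]$. By (F4) and \eqref{cutoff},
\[
\Pi\Big(\sup_{t\in\TT}|y_t|>2\rho\Big)\le\E[\one_{\Omega_\ell}\la\mu_0,\varphi_\rho\ra]+C\,\E\int_0^\tau\la\mu_u,w_u\one_{\{|x|\ge\rho\}}\ra\d u\longrightarrow0
\]
as $\rho\to\infty$. So $\Pi$-a.e.\ path is bounded.

We now exclude jumps. For $u\in[s,t)$ we have $|L_u\Delta_{s,t}^2|\le Cw$ and $|L_u\Delta_{s,t}^4|\le Cw\Delta_{s,t}^2$, $H_u$-a.e. The first bound and \eqref{spine} give
\[
\E\big[\one_{\{u<\tau\}}\varrho_u\la H_u,\Delta_{s,t}^2\ra\big]\le\E\la\widehat H_u,\Delta_{s,t}^2\ra\le C\,\E\int_{s\wedge\tau}^{t\wedge\tau}\la\mu_{u'},w_{u'}\ra\d u' .
\]
Let $\eta_l$ be the maximum of the right-hand side over the intervals $[s,t]$ of the $l$-th dyadic partition. Then $\eta_l\to0$. Use the second bound in \eqref{spine}, split according to whether $w\le K$ or not, and sum over the partition. This gives
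\[
\Big\la\Pi,\sum\Delta_{s,t}^4\Big\ra\le CKT\eta_l+C\,\E\int_0^\tau\la\mu_u,w_u\one_{\{w_u>K\}}\ra\d u .
\]
Let $l\to\infty$ and then $K\to\infty$. It follows that, along a subsequence, the largest increment of $\varphi(y_\cdot)$ over the $l$-th partition tends to zero $\Pi$-a.e.

A function on $\TT$ which has this property and has one-sided limits everywhere extends continuously to $[0,T]$. Using countably many $\varphi$ that separate points, we conclude that $\Pi(\sK\setminus\sC)=0$.

\medskip
\noindent\textbf{Step 3 (Compact containment).} We use a maximal inequality, as in the construction of historical superprocesses \cite{Pe02}. Given $\delta>0$, choose a compact set $K\subset\sC$ with $\Pi(\sK\setminus K)\le\delta^2$. Enlarging $K$, we may assume that $y\in K$ implies $y_{\cdot\wedge t}\in K$ for all $t$. The set $K$ is closed in $\sK$.

Let $t\in\TT$. By \eqref{hat} and the monotone class theorem, $\E[\la\widehat H_T,G\ra\,|\,\F_t]=\la\widehat H_t,G\ra$ for every bounded measurable function $G$ of $y_{\cdot\wedge t}$. Therefore
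\[
\widehat H_t(\sK\setminus K)=\E\big[\widehat H_T\{y:y_{\cdot\wedge t}\notin K\}\,\big|\,\F_t\big]\le\E\big[\widehat H_T(\sK\setminus K)\,\big|\,\F_t\big].
\]
The left-hand side is lower semicontinuous in $t$, so its supremum over $[0,T]$ equals its supremum over $\TT$. By Doob's inequality,
\[
\QQ\Big(\sup_{t\le T}\widehat H_t(\sK\setminus K)>\delta\Big)\le\delta .
\]
On $\{\tau=T\}$ we have $H_t\le\varrho_T^{-1}\widehat H_t$. Take $\delta=2^{-k}$, apply the Borel--Cantelli lemma, and let $\ell\to\infty$. Almost surely, the measures $H_t$, $t\in[0,T]$, are then carried by $\sC$ and uniformly tight there. Since $H$ is continuous in $\M(\sK)$, it is continuous in $\M(\sC)$.

\medskip
\noindent\textbf{Step 4 (General test functions).} Given $F\in\C$, approximate its times by points of $\TT$ to obtain $F_k\in\C_\TT$. By uniform tightness, $\la H_t,F_k\ra\to\la H_t,F\ra$ uniformly in $t$, almost surely. For all but finitely many $t$, we have $\nabla_tF_k\to\nabla_tF$ and $\nabla_t^2F_k\to\nabla_t^2F$ pointwise on $\sC$. Also $|L_tF_k|+|\gamma_t^\top\nabla_tF_k|^2\le Cw_t$ holds $H_t$-a.e.

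By dominated convergence, both integrals in \eqref{HSPDE} converge uniformly in probability, and hence so does $R^{F_k}$. The limit $R^F$ is a continuous local martingale, and the quadratic covariations converge as well. Thus $[R^F,B]=0$ and $\d[R^F]_t=\Gamma_t(H_t,F)\d t$. \qed

\end{document}
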